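\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title{A short proof that toric integrable tori are flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By averaging closed 1-forms over the torus action we give a short,
self-contained proof of the theorem of Lerman and Shirokova that a
toric integrable metric on a torus is flat. The proof uses neither the
structure theory of contact toric manifolds nor the theorems of
Ma\~n\'e and Burago--Ivanov.
\end{abstract}

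\maketitle

\section{Introduction}

In their work on Riemannian manifolds with uniformly bounded
eigenfunctions, Toth and Zelditch \cite{TZ} singled out the following
class of metrics. A metric $g$ on a compact $n$-manifold $Q$ is {\bf
toric integrable} if an $n$-dimensional torus $G$ acts effectively on
$T^*Q\smallsetminus Q$ in such a way that
\begin{enumerate}
\item the canonical symplectic form is invariant,
\item the length of covectors is invariant, and
\item each element of $G$ commutes with the fiberwise dilations.
\end{enumerate}
Flat tori are examples. Toth and Zelditch conjectured that a torus
carries no other such metrics, and Lerman and Shirokova \cite{LS}
confirmed this. Our purpose is to give an elementary proof of their
result.

\begin{theorema}\label{thm-flat}
Every toric integrable metric on $\bbT^n=\R^n/\Z^n$ is flat.
\end{theorema}

The argument of \cite{LS} has two parts. The first is a statement in
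contact geometry:

\begin{theorema}\label{thm-free}
For $n\geq 2$, every effective action of an $n$-torus on the co-sphere
bundle of $\bbT^n$ that preserves the standard contact structure is
free.
\end{theorema}

\noindent
(For $n=1$ the co-sphere bundle is disconnected and the statement
fails, while Theorem~\ref{thm-flat} is trivial.) Its proof goes through
the possible non-free actions case by case. It draws on the
classification results of Banyaga and Molino \cite{BM} and of Boyer and
Galicki \cite{BG}, on Morse theory for orbifolds, and on a uniqueness
theorem for non-compact symplectic toric manifolds. The second part,
proposed in \cite{TZ}, uses a theorem of Ma\~n\'e \cite{M} to exclude
conjugate points and then the solution of the Hopf conjecture by Burago
and Ivanov \cite{BI}. The later treatments known to us, the lectures
\cite{L-notes} and the classification \cite{L-ctm}, also rest on the
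global structure theory of contact toric manifolds.

We prove Theorem~\ref{thm-flat} without any of these results. Averaging
over $G$ pairs $H^1(Q,\R)$ with the Lie algebra of $G$. Because every
homotopy class contains a closed geodesic, this pairing is
nondegenerate, and so all orbits have dimension $n$
(Section~\ref{sec-free}). This one observation takes the place of the
case analysis in \cite{LS}. Next, each orbit covers $Q$
(Section~\ref{sec-cover}). The Cauchy--Schwarz inequality then forces
the harmonic 1-forms to be parallel (Section~\ref{sec-flat}). We need
only textbook facts: the density of principal orbits, the existence of
shortest closed geodesics, Jacobi's theorem on conjugate points, and the
Hodge theorem.

Theorem~\ref{thm-free} is not used in this proof. Since it is of
interest in itself, we show in Section~\ref{sec-contact} that it too
follows from averaging, together with the local normal form of a toric
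action.

Several of the ideas have earlier sources. The pairing is a form of
Schwartzman's asymptotic cycle \cite{S}. Closed geodesics were used by
Taimanov \cite{T} to show that some invariant torus of a suitably tame
integrable geodesic flow carries a finite index subgroup of the
fundamental group. The Riccati estimate of Section~\ref{sec-cover} is
that of Hopf \cite{H} and Green \cite{G}, and the production of
Lagrangian graphs from minimizers and symmetries appears in the work of
Butler and Sorrentino \cite{BS}. Section~\ref{sec-flat} follows the plan
of Burago and Ivanov \cite{BI}, who compare a mean square over the unit
tangent bundle with the size of rotation vectors and study the case of
equality. We use harmonic forms where they use Busemann functions and an
inscribed ellipsoid; the resulting inequality is close to that of Croke
and Fathi \cite{CF}. The passage from local convexity to a global
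statement in Section~\ref{sec-contact} is in the spirit of Condevaux,
Dazord and Molino \cite{CDM}.

\subsection*{A note on notation}
We assume $n\geq2$ and write $\fg$ for the Lie algebra of $G$. If $G$
acts on $M$, then $X_M$ is the vector field generated by $X\in\fg$, and
$G_x$, $\fg_x$ are the stabilizer of $x$ and its Lie algebra. A bar over
a function or a form means its average over $G$ with respect to the Haar
probability measure.

\section{From toric integrability to a locally free action}
\label{sec-free}

Suppose that a torus $G$ acts on a connected manifold $M$, and let
$\theta$ be a closed 1-form on $M$. As $G$ is connected, $\bar\theta$ is
closed and cohomologous to $\theta$. Cartan's formula gives
$d(\bar\theta(X_M))=L_{X_M}\bar\theta=0$, so
$$
\langle\theta,X\rangle:=\bar\theta(X_M)
$$
is a constant. Since $X_M$ is invariant, this constant is also the mean
of the function $\theta(X_M)$ over any orbit. It vanishes if
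$\theta=du$, because then $\bar\theta=d\bar u$. Thus we have a bilinear
pairing of $H^1(M,\R)$ with $\fg$. If a curve
$c(t)=\exp(tX)\cdot x$, $0\leq t\leq\ell$, is closed, then
\begin{equation}\label{eq-period}
\int_c\theta=\int_c\bar\theta=\ell\,\langle\theta,X\rangle .
\end{equation}

From here to the end of Section~\ref{sec-flat}, $g$ is a toric
integrable metric on $Q=\bbT^n$. We identify $T^*Q$ with $TQ$ by means
of $g$ and let $\tau:M\to Q$ be the unit sphere bundle, which is compact
and connected. Forms on $Q$ and their pull-backs by $\tau$ are denoted
by the same letter. The Liouville form restricts to the contact form
$\alpha_v=g(v,d\tau(\cdot))$ on $M$, and the Reeb field $R$ of $\alpha$
generates the geodesic flow $\phi_t$.

The Liouville form is the contraction of the symplectic form with the
generator of the dilations, so it is $G$-invariant. Hence $G$ acts on
$M$ preserving $\alpha$, $R$ and the Liouville measure. By (3) this
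action is still effective.

\begin{lemma}\label{lem-orbit}
The form $d\alpha$ restricts to zero on every orbit. If an orbit $L$ has
dimension $n$, there is $Z\in\fg$ with $R=Z_M$ along $L$.
\end{lemma}

\begin{proof}
We have $\iota(X_M)d\alpha=-d(\alpha(X_M))$, and $\alpha(X_M)$ is
constant on orbits. This gives the first claim. On the
$(2n-1)$-dimensional space $T_vM$ the kernel of $d\alpha$ is the line
spanned by $R$, so every isotropic subspace of dimension $n$ contains
$R$. Thus $R=Z_M$ at one point of $L$, and by invariance along all of
$L$.
\end{proof}

\begin{proposition}\label{prop-free}
The pairing $H^1(Q,\R)\times\fg\to\R$, $([\eta],X)\mapsto
\langle\eta,X\rangle$, is nondegenerate. All orbits of $G$ in $M$ have
dimension $n$.
\end{proposition}

\begin{proof}
Let $\eta$ be a closed 1-form on $Q$ with $\langle\eta,X\rangle=0$ for
all $X$, that is, with $\bar\eta$ vanishing on the orbits. An effective
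torus action on a connected manifold is free on a dense set. By
Lemma~\ref{lem-orbit}, $\bar\eta(R)=0$ on that set, and hence on all of
$M$. So $\eta$ has zero integral over every closed geodesic. Each
nontrivial free homotopy class contains a closed geodesic, and therefore
$\eta$ is exact.

As $\dim H^1(Q,\R)=n=\dim\fg$, the pairing is nondegenerate. If $X_M$
vanishes at some point, then $\langle\eta,X\rangle=\bar\eta(X_M)=0$ for
all $\eta$, and so $X=0$.
\end{proof}

The orbits thus form a nonsingular Lagrangian foliation of
$T^*Q\smallsetminus Q$ whose leaves are invariant under the geodesic
flow. A reader content to quote \cite{M} and \cite{BI}, as is done in
\cite{LS}, already has Theorem~\ref{thm-flat}. The next two sections
make these quotations unnecessary.

\section{Projections of orbits}\label{sec-cover}

For $v\in M$ let $\gamma_v(t)=\tau(\phi_tv)$. For $X\in\fg$ the field
$$
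J_X(t)=d\tau\big(X_M(\phi_tv)\big)
$$
is a Jacobi field along $\gamma_v$, since it comes from the variation
through the geodesics $\gamma_{\exp(sX)\cdot v}$. The vectors $J_X(t)$
and $J_X'(t)$ are the horizontal and vertical components of
$X_M(\phi_tv)$. By Proposition~\ref{prop-free} they do not vanish
together unless $X=0$, and by Lemma~\ref{lem-orbit}
\begin{equation}\label{eq-sym}
g(J_X',J_Y)-g(J_X,J_Y')=d\alpha(X_M,Y_M)=0 .
\end{equation}

\begin{proposition}\label{prop-cover}
For every orbit $L\subset M$ the map $\tau:L\to Q$ is a smooth covering.
\end{proposition}

\begin{proof}
Let $U$ be the union of the orbits on which $\tau$ is an immersion.
Orbits are compact and $n$-dimensional, so it suffices to prove that
$U=M$. The set $U$ is open because $G$ is compact. We show that it is
closed and not empty.

\emph{$U$ is closed.} Choose $k>0$ so that all sectional curvatures are
at least $-k^2$, and let $v\in U$. The curve $\phi_tv$ stays in
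$G\cdot v$, so $X\mapsto J_X(t)$ is an isomorphism
$\fg\to T_{\gamma_v(t)}Q$ for every $t\in\R$. Define $S(t)$ by
$J_X'=SJ_X$. It is symmetric by \eqref{eq-sym}, and the Jacobi equation
$J''+KJ=0$ becomes $S'+S^2+K=0$. For a parallel unit field $e$ along
$\gamma_v$, the function $u=g(Se,e)$ therefore satisfies
$$
u'=-|Se|^2-g(Ke,e)\leq k^2-u^2 .
$$
If $u$ took a value below $-k$, it would blow up in finite forward time.
If it took a value above $k$, it would blow up in finite backward time.
Hence $\|S\|\leq k$, and so
$$
|J_X'(0)|\leq k\,|J_X(0)|\qquad\text{for all }X\in\fg,\ v\in U .
$$
This inequality persists on the closure of $U$. At every point of the
closure, then, $J_X(0)=0$ implies $J_X'(0)=0$ and hence $X=0$. The
closure is a union of orbits, so it is contained in $U$.

\emph{$U$ is not empty.} Choose $Y\neq0$ with $\exp Y=1$, and let $c$ be
the projection to $Q$ of a loop $\exp(tY)\cdot v_0$, $0\leq t\leq1$. By
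\eqref{eq-period}, $\int_c\eta=\langle\eta,Y\rangle$ for all closed
$\eta$, so $[c]\neq0$ in $H_1(Q,\R)$. A shortest closed curve in the
class $2[c]$ is a closed geodesic $\gamma_v$, say of length $\ell$. Let
$R=Z_M$ along $L=G\cdot v$. For every $w\in L$ the geodesic
$\gamma_w|_{[0,\ell]}$ is closed and homotopic to
$\gamma_v|_{[0,\ell]}$, so it too is shortest in the class $2[c]$.

By \eqref{eq-period}, $\ell\langle\eta,Z\rangle=2\langle\eta,Y\rangle$
for all closed $\eta$. Nondegeneracy gives $\ell Z=2Y$, whence
$\phi_{\ell/2}w=\exp(Y)\cdot w=w$. Suppose that $J_X(0)=0$ along
$\gamma_w$ for some $X\neq0$. Then $J_X$ is a nonzero Jacobi field that
also vanishes at $\ell/2$. By Jacobi's theorem, $\gamma_w|_{[0,\ell]}$
can be shortened by a homotopy fixing its ends, which is impossible.
Therefore $L\subset U$.
\end{proof}

\section{Proof of Theorem~\ref{thm-flat}}\label{sec-flat}

All $L^2$ norms are taken with respect to measures of total mass one.
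Let $\eta_1,\dots,\eta_n$ be an $L^2$-orthonormal basis of the harmonic
1-forms on $Q$, and define $f_i:M\to\R$ by $f_i(v)=\eta_i(v)$. In other
words, $f_i=\eta_i(R)$. The mean of $f_i^2$ over the unit sphere in
$T_qQ$ is $|\eta_i(q)|^2/n$. So for the Liouville measure on $M$
\begin{equation}\label{eq-one}
\sum_i\|f_i\|^2=1 .
\end{equation}
We claim that the $G$-averages satisfy
\begin{equation}\label{eq-atleast}
\sum_i\bar f_i(v)^2\geq1\qquad\text{for every }v\in M .
\end{equation}

Give the $n$-torus $L=G\cdot v$ the metric $\tau^*g$, as
Proposition~\ref{prop-cover} allows. Then $L\to Q$ is a Riemannian
covering, so the $\eta_i$ pull back to an orthonormal basis of the
harmonic 1-forms on $L$. The form $\alpha|_L$ is closed by
Lemma~\ref{lem-orbit}, and the formula $\alpha_w=g(w,d\tau(\cdot))$
shows that it has length one at each point. Harmonic forms are
orthogonal to exact ones, so its Hodge decomposition reads
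$$
\alpha|_L=\sum_ia_i\eta_i+du,\qquad\text{with}\quad\sum_ia_i^2\leq1 .
$$
Evaluate this on $R|_L=Z_M|_L$ and average over $G$. The exact term
drops out, leaving $1=\sum_i a_i\bar f_i(v)$. Now \eqref{eq-atleast} is
the Cauchy--Schwarz inequality.

Since $G$ preserves the Liouville measure, averaging is an orthogonal
projection in $L^2(M)$. By \eqref{eq-one} and \eqref{eq-atleast},
$$
\sum_i\|f_i-\bar f_i\|^2=\sum_i\|f_i\|^2-\sum_i\|\bar f_i\|^2\leq0 .
$$
Hence each $f_i$ is constant on orbits, and in particular along the
geodesic flow. This says that $(\nabla_v\eta_i)(v)=0$ for all $v$. But
$\nabla\eta_i$ is symmetric, because $\eta_i$ is closed, and so
$\nabla\eta_i=0$. Linearly independent parallel forms are independent at
every point. Thus $Q$ has a parallel coframe, and $g$ is flat. \qed

\begin{remark}
Apart from compactness and connectedness, the only property of $Q$ that
we used is $\dim H^1(Q,\R)=n$. Any closed toric integrable $n$-manifold
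with first Betti number $n$ therefore has a parallel coframe and is a
flat torus. Lee and Tolman \cite{LT} prove that a closed toric
integrable manifold is homeomorphic to $\bbT^n$ if its fundamental group
is infinite or if $n\neq3$ is odd, and they ask whether it is
diffeomorphic to $\bbT^n$. It follows that the answer is yes.
\end{remark}

\section{Proof of Theorem~\ref{thm-free}}\label{sec-contact}

Now $G$ is an $n$-torus acting effectively on the co-sphere bundle
$M\simeq\bbT^n\times S^{n-1}$ and preserving only its contact structure.
There are no geodesics on $\bbT^n$ to work with, so we use geodesics in
the orbit space $B=M/G$ instead. We need the standard local description
of a toric action, which is read off from the model
$T^*\bbT^{n-k}\times\C^k$ for a neighborhood of an orbit; see \cite{D}
or \cite[Proposition~1.1 and Appendix~B]{KL}.

\begin{theorem}[Local normal form]\label{thm-local}
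Let an $n$-torus $G$ act effectively on a connected symplectic
$2n$-manifold $W$ with moment map $\Phi$, and let $w\in W$. Then $G_w$
is connected. Moreover, there are a basis $\nu_1,\dots,\nu_k$ of $\fg_w$
and an invariant open neighborhood $N$ of $w$ such that $\Phi$ induces a
homeomorphism of $N/G$ onto a relatively open subset of
$$
\{\zeta\in\fg^*\mid(\zeta-\Phi(w))(\nu_j)\geq0\text{ for }1\leq j\leq k\}.
$$
\end{theorem}

The connected group $G$ preserves the co-orientation, so averaging gives
an invariant contact form $\alpha$. Apply Theorem~\ref{thm-local} to
$W=M\times\R$ with the symplectic form $d(e^t\alpha)$ and the moment map
$\Phi(x,t)(X)=e^t\alpha_x(X_M)$. Since $\Phi(x,0)$ annihilates $\fg_x$,
the cone at $w=(x,0)$ is
$$
C_x=\{\zeta\in\fg^*\mid\zeta(\nu_j)\geq0\text{ for }1\leq j\leq k\}.
$$
Also $\Phi(x,0)\neq0$. Otherwise $\Phi$ would vanish on the line
$\{x\}\times\R$, whose points lie on distinct orbits, contrary to local
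injectivity.

Fix an inner product on $\fg^*$ and rescale $\alpha$ by an invariant
function so that $|\Phi(x,t)|=e^t$. Then $\Phi(\cdot,0)$ induces a map
$\psi:B\to S^{n-1}$ which takes a neighborhood of each point $G\cdot x$
homeomorphically onto a relatively open subset of $C_x\cap S^{n-1}$. In
particular $B$ is a compact connected topological $(n-1)$-manifold,
whose boundary consists of the orbits with $\fg_x\neq0$.

\begin{lemma}\label{lem-finite}
If $\fg_x\neq0$ for some $x$, then $\pi_1(B)$ is finite.
\end{lemma}

\begin{proof}
If $n=2$, then $B$ has nonempty boundary and so is an interval. For
$n\geq3$ we use Bonnet's argument. Lift $\psi$ to the universal cover
$\tilde B$, and measure a path in $\tilde B$ by the spherical length of
its image. Then $\psi$ maps small balls isometrically onto convex
subsets of $S^{n-1}$. The deck group acts by isometries with compact
quotient, so $\tilde B$ is a complete, locally compact length space. By
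the Hopf--Rinow theorem \cite[\S2.5]{BBI}, its closed balls are compact
and any two of its points are joined by a shortest path.

Let $\sigma$ be a unit speed shortest path between two interior points.
By local convexity $\psi\circ\sigma$ runs along a great circle. Suppose
that $\sigma$ meets the boundary, first at time $s_0$, and use the chart
at $\sigma(s_0)$. The function $\psi(\sigma(s))(\nu_1)$ has the form
$a\sin(s-s_0)$ and is positive just before $s_0$. It is then negative
just after $s_0$, which is impossible.

So $\sigma$ is a minimizing geodesic in the interior of $\tilde B$, a
Riemannian manifold of curvature one and dimension at least two. By
Jacobi's theorem its length is at most $\pi$. Interior points are dense,
so $\tilde B$ is bounded and hence compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-free}]
Suppose that the action is not free. Stabilizers are connected, so some
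$X\neq0$ lies in some $\fg_x$. Then $\langle\theta,X\rangle=0$ for every
closed 1-form $\theta$ on $M$, and the map $H^1(M,\R)\to\fg^*$ defined
by the pairing of Section~\ref{sec-free} is not onto. Since
$\dim H^1(M,\R)\geq n$, it is not injective either. We obtain a closed,
invariant, non-exact 1-form $\theta$ that vanishes on the orbits.

On an invariant tubular neighborhood of any orbit, $\theta$ has a
primitive, and this primitive is invariant. These primitives descend to
functions on open subsets of $B$ whose differences are locally constant.
Their total increment along loops defines a homomorphism
$\pi_1(B)\to\R$, which is zero by Lemma~\ref{lem-finite}. The integral
of $\theta$ over a loop in $M$ is the increment along its image in $B$.
So all periods of $\theta$ vanish and $\theta$ is exact, a
contradiction.
\end{proof}

\end{document}
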